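\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\Ac{\mathcal A}\def\Ec{\mathcal E}\def\Fc{\mathcal F}\def\Kc{\mathcal K}
\def\Lc{\mathcal L}\def\Tc{\mathcal T}\def\Xc{\mathcal X}
\def\eps{\varepsilon}\def\vp{\varphi}\def\1{\mathbf 1}\def\no{\noindent}

\title{Non-trivial super-replication under small transaction costs in financial markets with traded options}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study almost sure hedging in a diffusion market where some assets carry a proportional cost $\lambda$, the others are free, and the assets may outnumber the risk factors. Without redundant assets, super-replication is known to degenerate however small $\lambda$ is. We prove that this degeneracy disappears when the second order Greeks can be hedged: the super-replication price of every bounded continuous path-dependent claim then converges to its frictionless price. Under a constant rank assumption, this condition is also necessary. If the Greeks of a smooth claim can be hedged up to order $k$ and no further, we show, under uniformity assumptions, that the premium over the frictionless price is of exact order $\lambda^{1-2^{1-k}}$. For one factor and two assets, we compute the leading constant.
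\end{abstract}

\no{\sl Key words:} Partial transaction costs, super-replication, gamma hedging, shadow prices.

\section{Introduction}

Davis and Clark (1994) conjectured that, in the Black--Scholes model, any proportional transaction cost makes it impossible to hedge a call without risk for less than the price of the stock. This was proved by Soner, Shreve and Cvitani\'c (1995) and by Levental and Skorohod (1997). Analogous results followed for general European claims (Cvitani\'c, Pham and Touzi 1999), for several assets (Bouchard and Touzi 2000), for prices with conditional full support (Guasoni, R\'asonyi and Schachermayer 2008, Blum 2009) and for path-dependent claims (Dolinsky and Soner 2017). Bentahar and Bouchard (2004) allowed some assets to be free of costs, and found that the others should still be bought once and held. Prices comparable to the Black--Scholes one were obtained by changing the problem. One either confines prices to a lattice whose mesh vanishes with the cost (Kusuoka 1995, Bank, Dolinsky and Perkki\"o 2017), or gives up almost sure hedging (Leland 1985, Barles and Soner 1998).

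The negative results all assume that the price vector can move in every direction. For diffusions, this is the invertibility of the volatility matrix. It fails whenever there are more assets than risk factors, as with a stock and an option written on it, or with bonds in a factor model. Prices then lie on a curved surface. In this paper, we determine when and how fast the frictionless price is recovered in such markets, some of whose assets may be free of costs. There are three results.
\begin{enumerate}
\item As the cost $\lambda$ tends to $0$, the super-replication price of every bounded continuous claim converges to its frictionless price if the costly assets span the relevant Greeks of order at most two. If this fails on an open set, so does the convergence. One traded call is enough in the Black--Scholes model. With a stochastic volatility and a frictionless stock, three options are needed.
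\item If the Greeks of a smooth claim are spanned up to order $k$ and no further, the premium over the frictionless price is of exact order $\lambda^{1-2^{1-k}}$. The case $k=1$ is the phenomenon of Davis and Clark. The next orders are $\lambda^{1/2},\lambda^{3/4},\lambda^{7/8},\dots$
\item For one factor and two assets, the coefficient of $\sqrt\lambda$ is explicit.
\end{enumerate}

The closest earlier work that we know is by Armstrong and Ionescu (2023), see also Armstrong and Das (2026). They show that, without transaction costs, gamma hedging replicates claims along every path of finite $p$-variation, $p<3$, and that continuous payoffs can be surely super-hedged near their risk-neutral price. The idea that hedging gamma removes the dependence on realized volatility is therefore not new. Their limit is taken as the trading mesh tends to $0$, and it gives no almost sure bound on costs. Gamma hedging with costs is studied numerically by Armstrong and Tatlow (2024).

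Our lower bounds use shadow prices, as in Jouini and Kallal (1995), within fictitious markets in the spirit of Bouchard and Touzi (2000). That a small spread allows the volatility of the shadow price to be changed goes back to Kusuoka (1995). Here such changes are arranged in a cascade of $k-1$ time scales. Our upper bounds come from explicit strategies which trade the costly assets finitely many times, so no duality theorem is needed. The third result uses a corrector, as in Soner and Touzi (2013).

Sections \ref{nota} and \ref{model} contain the notations and the model, and Section \ref{main} the results and examples. Lower bounds are derived in Section \ref{fict} and upper bounds in Section \ref{upper}. The proofs are completed in Sections \ref{proofs} and \ref{constant}.

\section{Notations}\label{nota}

We fix $n=n_f+n_c$ with $n_f\ge0$ and $n_c\ge1$, and split $x\in\R^n$ as $(x^f,x^c)$ accordingly. If a matrix $s$ has $n$ rows, $s_l$ is its $l$-th row, and $s^f,s^c$ are its two blocks of rows. A prime denotes transposition, $|\cdot|$ the Euclidean norm, and $A:B={\rm Tr}[AB']$. The $l$-th unit vector, also used as a multi-index, is $\1_l$.

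The symbols $\partial_l,\partial^\alpha,\nabla,\nabla^2$ refer to the variable $x$. Smooth means $C^\infty$ up to the boundary. A function is in $C_b^\infty$ if it is bounded together with all its derivatives. For $k\ge1$ and $p\in(0,\infty)^d$, we set
\[
I_k:=\{\alpha\in\mathbb N^n:\ |\alpha|\le k,\ \alpha^c\ne0\},\qquad \gamma_k:=1-2^{1-k},
\]
\[
B_\lambda(p):=\{m\in\R^d:\ |m^i-p^i|\le\lambda p^i\ \text{for all } i\},
\]
where $|\alpha|$ is the length of the multi-index. The positive constants $c$, $C$, and those implied by $O(\cdot)$, never depend on $\lambda$.

\section{The model}\label{model}

Let $W$ be an $n$-dimensional Brownian motion on $[0,T]$ under $\P$, with augmented filtration $(\Fc_t)$.

\subsection{The financial market}

The risk factor $X$ starts from a given point of a connected open set $\Xc\subset\R^n$ and solves
\[
dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t .
\]
The coefficients are smooth on $[0,T]\times\Xc$, $\sigma$ is invertible, and solutions never leave $\Xc$. We write $a:=\sigma\sigma'$ and $\Lc:=\partial_t+b\cdot\nabla+\frac12a:\nabla^2$.

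Besides a num\'eraire, the market contains $n_f$ free assets and $d\ge1$ costly assets, with prices
\[
S^{f,l}_t=\exp(X^l_t),\quad l\le n_f,\qquad\qquad S^c_t=F(t,X_t),
\]
where $F:[0,T]\times\Xc\to(0,\infty)^d$ is smooth. All prices are assumed to be $\P$-martingales, so that $\Lc F=0$. Up to the regularity of the coefficients, the price model of Bentahar and Bouchard (2004) is the case $d=n_c$, $F^i=\exp(x^{n_f+i})$. We allow $d>n_c$, and the volatility of $S^f$ may depend on all the factors.

\begin{Remark}\label{facts}
We use the following classical facts, see Friedman (1964) and Stroock and Varadhan (1979). For $t>0$, $X_t$ has a density and charges every non-empty open subset of $\Xc$. For a bounded Borel $g$, the function
\begin{equation}\label{defu}
u(t,x):=\E[g(X_T)\,|\,X_t=x]
\end{equation}
is smooth for $t<T$ and solves $\Lc u=0$. It is smooth up to $T$ if $g$ is smooth. If $\Xc=\R^n$ and $b,\sigma,\sigma^{-1},f,g\in C_b^\infty$, then $\Lc v=-f$, $v(T,\cdot)=g$ has a solution in $C_b^\infty$.
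\end{Remark}

\subsection{The super-replication problem}

Fix $\lambda\in(0,1)$. A strategy is a pair $(H,\vp)$. The position $H$ in the free assets is predictable and $S^f$-integrable. The position $\vp$ in the costly assets is adapted, right-continuous and of finite variation, with $\vp_{0-}=0$. For an initial capital $w$, the free account and the liquidation value are
\begin{align*}
V^0_t&:=w+\int_0^tH\cdot dS^f-\int_{[0,t]}S^c\cdot d\vp-\lambda\sum_i\int_{[0,t]}S^{c,i}|d\vp^i|,\\
V_t&:=V^0_t+\min_{m\in B_\lambda(S^c_t)}\vp_t\cdot m .
\end{align*}
The strategy is admissible if $V\ge-K(1+|S^f|+|S^c|)$ for some constant $K$. The super-replication price of a claim $\xi$ paid in cash is
\[
p_\lambda(\xi):=\inf\{w:\ V_T\ge\xi\ \text{a.s. for some admissible }(H,\vp)\}.
\]
We call $\E[\xi]$ the frictionless price. By Lemma \ref{weak} below, $p_\lambda(\xi)\ge\E[\xi]$.

\section{Convergence to the frictionless price}\label{main}

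Consider the matrix of Greeks
\[
J_k(t,x):=\big(\partial^\alpha F^i(t,x)/F^i(t,x)\big)_{\alpha\in I_k,\ i\le d}.
\]
Derivatives in $x^f$ alone do not appear in it. The market is {\sl $k$-spanning} at $(t,x)$ if the rows of $J_k(t,x)$ are linearly independent. For $n_f=0$ and $k=2$, this says that $F(t,\cdot)$ is a free map in the sense of Gromov (1986).

A vector $\theta\in\R^d$ {\sl hedges a function $u$ to order $k$} at $(t,x)$ if
\[
\theta\cdot\partial^\alpha F(t,x)=\partial^\alpha u(t,x)\quad\text{for all }\alpha\in I_k .
\]
An $\R^d$-valued function $\theta(t,x)$ is {\sl tame} if $\theta^iF^i\in C_b^\infty$ for all $i$.

\subsection{Main results}

\begin{Theorem}\label{th1}
{\rm(i)} If the market is $2$-spanning at every point, then
\[
\lim_{\lambda\to0}p_\lambda(\xi(X))=\E[\xi(X)]
\]
for every bounded upper semicontinuous $\xi:C([0,T];\Xc)\to\R$.

\no{\rm(ii)} If it is $2$-spanning at no point of some non-empty open subset of $(0,T)\times\Xc$, there are $t_1\le T$ and $g\in C_c^\infty(\Xc)$ such that
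\[
\liminf_{\lambda\to0}p_\lambda(g(X_{t_1}))>\E[g(X_{t_1})].
\]
\end{Theorem}

Thus, when $J_2$ has constant rank, the frictionless prices of all bounded continuous claims are recovered if and only if the market is $2$-spanning. This requires $d\ge|I_2|=n_fn_c+n_c(n_c+3)/2$, and so it never happens when $d=n_c$.

\medskip
For upper bounds with a rate, we need uniform conditions.

\smallskip
\no$\bf(Hb)$: $\Xc=\R^n$, and $b,\sigma,\sigma^{-1},\partial_t\log F^i,\nabla\log F^i$ are in $C_b^\infty$.

\no$\bf(H_k)$: the eigenvalues of $J_kJ_k'$ are bounded away from $0$.
\smallskip

\no Under $(Hb)$, derivatives of tame functions are tame. If $(H_k)$ holds too, then for any $f_\alpha\in C_b^\infty$ the system $\theta\cdot\partial^\alpha F=f_\alpha$, $\alpha\in I_k$, has the tame solution
\begin{equation}\label{solve}
\theta={\rm diag}[F]^{-1}J_k'(J_kJ_k')^{-1}f .
\end{equation}

\begin{Theorem}\label{th2}
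Let $g$ be bounded and Borel, and let $u$ be given by \eqref{defu}.

\no{\rm(i)} Let $k\ge1$. If $u$ can be hedged to order $k+1$ at no point of some non-empty open subset of $(0,T)\times\Xc$, then, for small $\lambda$,
\[
p_\lambda(g(X_T))\ge u(0,X_0)+c\lambda^{\gamma_k}.
\]
{\rm(ii)} Let $k\ge2$ and $g\in C_b^\infty$, and assume $(Hb)$ and $(H_2)$. If a tame function hedges $u$ to order $k$ at every point, then, for small $\lambda$,
\[
p_\lambda(g(X_T))\le u(0,X_0)+C\lambda^{\gamma_k}.
\]
\end{Theorem}

\begin{Corollary}\label{cor}
Assume $(Hb)$, $(H_k)$ and $d=|I_k|$ for some $k\ge1$. Let $g\in C_b^\infty$ not be of the form $\theta\cdot F(T,x)+\psi(x^f)$ with $\theta$ constant. Then, for small $\lambda$,
\[
c\lambda^{1-2^{1-k}}\le p_\lambda(g(X_T))-\E[g(X_T)]\le C\lambda^{1-2^{1-k}} .
\]
\end{Corollary}

Finally, let $n=n_c=1$ and $d=2$, and assume $(Hb)$ and $(H_2)$. Let $\theta$ hedge $u$ to order $2$. Define $\nu$ by $\nu\cdot F_x=0$ and $\nu\cdot F_{xx}=1$, and set
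\[
r:=u_{xxx}-\theta\cdot F_{xxx},\qquad \pi:=|\nu^1|F^1+|\nu^2|F^2 .
\]
So $r$ is the third order Greek left unhedged, and $\lambda\pi$ is the cost of trading one unit of gamma.

\begin{Theorem}\label{th3}
In this setting, for every $g\in C_b^\infty$,
\[
p_\lambda(g(X_T))=\E[g(X_T)]+\sqrt\lambda\;\E\Big[\int_0^T\big(a|r|\sqrt\pi\big)(t,X_t)\,dt\Big]+o(\sqrt\lambda).
\]
\end{Theorem}

\begin{Remark}
1. Prices increase with costs. Hence Theorems \ref{th1} and \ref{th2} remain true if each costly asset has its own cost, lying between $\lambda$ and $C\lambda$.

2. A static position in a traded asset adds at most its price plus $O(\lambda)$ to $p_\lambda$. By put-call parity, Theorem \ref{th1}(i) therefore covers calls.

3. We do not obtain upper rates for non-smooth payoffs or without the uniform conditions. Nor do we treat the case where $2$-spanning fails on a non-empty set with empty interior.
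\end{Remark}

\subsection{Examples}

\no1. {\sl Black--Scholes with one option.} Take $n=n_c=1$, $X=\log S$ and $F=(S,f(t,S))$, where $f$ is the price of a call maturing after $T$. Then $\det J_2=S^2f_{SS}/f>0$. With costs on both the stock and this call, the super-replication price of any call of maturity $T$ converges to its Black--Scholes price. If the listed call is removed, the limit is $S_0$.

\medskip
\no2. {\sl Power options and bonds.} Let $n=n_c=1$, let $b,\sigma\neq0$ be smooth functions of $t$ alone, and let $F^i=\exp(q_ix+A_i(t))$, $i\le k$, with distinct non-zero $q_i$. Then $J_k$ is a constant invertible Vandermonde matrix, and Corollary \ref{cor} applies. This covers power options in the Black--Scholes model. It also covers $k$ bonds in the Hull--White model, with one more bond as num\'eraire. Each additional asset halves the distance between the exponent and $1$.

In the Black--Scholes model, with the stock and the claim $S_T^2$ as costly assets, Theorem \ref{th3} gives the premium
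\[
\sqrt{3\lambda/2}\;\sigma^2\,\E\Big[\int_0^TS_t^3\,|u_{SSS}(t,S_t)|\,dt\Big]+o(\sqrt\lambda),
\]
where $u$ is written as a function of $S$.

\medskip
\no3. {\sl Stochastic volatility with a free stock.} Take $n_f=n_c=1$, and let $X$ consist of the log-price and the variance. The three elements of $I_2$ correspond to vega, vanna and volga, the Greeks matched in the market practice described by Castagna and Mercurio (2007). By Theorem \ref{th1}(ii), two costly options never suffice.

Three do suffice in the Heston model, under the Feller condition and with imperfect correlation. Consider the claims $S_{T_i}^{q_i}$ with $q_i\in(0,1)$ and $T_i>T$. Their prices are $\exp(q_ix^f+B_i(t)x^c+A_i(t))$. As a function of the time to maturity, $B_i$ solves an autonomous Riccati equation, starting from $0$ with slope $q_i(q_i-1)/2<0$, so it is strictly decreasing. If $q_1=q_2\ne q_3$ and $T_1\ne T_2$, then
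\[
|\det J_2|=|B_1B_2B_3(q_3-q_1)(B_2-B_1)|>0 .
\]

\section{Fictitious markets}\label{fict}

\subsection{Shadow prices}

\begin{Lemma}\label{weak}
Let $\tau\le T$ be a stopping time, and let $\Q\sim\P$ have an $\Fc_\tau$-measurable density. Suppose that, on $[0,\tau]$, $S^f$ and a continuous process $M$ are $\Q$-martingales and $M_t\in B_\lambda(S^c_t)$. Then $p_\lambda(\xi)\ge\E^\Q\big[\E[\xi|\Fc_\tau]\big]$ for every bounded $\xi$.
\end{Lemma}

\begin{proof}
For $t>\tau$, put $M^i_t:=M^i_\tau S^{c,i}_t/S^{c,i}_\tau$. Conditional expectations after $\tau$ are the same under $\P$ and $\Q$. Hence $S^f$ and $M$ are $\Q$-martingales on $[0,T]$, and $M_t\in B_\lambda(S^c_t)$ throughout. For an admissible strategy, integration by parts gives
\[
V_t\le V_t^0+\vp_t\cdot M_t\le w+\int_0^tH\cdot dS^f+\int_0^t\vp_-\cdot dM .
\]
The right-hand side is a $\Q$-local martingale. Since $S^{c,i}\le M^i/(1-\lambda)$, it is bounded below by a $\Q$-martingale, so it is a supermartingale. Thus $V_T\ge\xi$ implies $w\ge\E^\Q[\xi]$.
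\end{proof}

\subsection{Steering the factor}\label{steer}

We shall build $M$ from a fictitious factor $Y$ and an auxiliary process $D$, and choose $\Q$ so that $X$ stays close to $Y$. Fix $t_0<T$, $\Omega_0\in\Fc_{t_0}$ and $\ell>0$. Let $\beta,s,\beta^D,s^D$ be locally Lipschitz functions of $(t,x,y,D)$ such that
\begin{equation}\label{free}
\beta^f=b^f(t,x),\qquad s^f=\sigma^f(t,x).
\end{equation}
For $L\ge1$, we solve on $\Omega_0$, starting from $(Y,D)_{t_0}=(X_{t_0},0)$,
\begin{gather*}
dY=\beta\,dt+s\,dW^L,\qquad dD=\beta^Ddt+s^DdW^L,\\
dW^L:=dW-\sigma(t,X)^{-1}\big[\beta-b(t,X)-L(X-Y)\big]dt .
\end{gather*}
Under $\P$, this is a stochastic differential equation driven by $W$. We run it until the exit time $\tau$ of $(t,X,Y,D)$ from a region contained in $\{t<T,\ |x-y|<\ell\}$, on whose closure the coefficients and $b,\sigma,\sigma^{-1}$ are bounded. We put $\tau:=t_0$ off $\Omega_0$, and $dW^L:=dW$ outside $[t_0,\tau]$.

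Girsanov's theorem provides $\Q\sim\P$ under which $W^L$ is a Brownian motion. Its density is $\Fc_\tau$-measurable, and $\Q=\P$ on $\Fc_{t_0}$.

\begin{Lemma}\label{track}
The process $S^f$ is a $\Q$-martingale on $[0,\tau]$, and
\[
\Q\big[\Omega_0,\ |X_\tau-Y_\tau|=\ell\big]\le C/(L\ell^4),
\]
where $C$ depends only on $T$, $n$ and the bound on $\sigma-s$.
\end{Lemma}

\begin{proof}
We have $d(X-Y)=-L(X-Y)dt+(\sigma-s)dW^L$. By \eqref{free}, $X^f=Y^f$, so the drift of $X^f$ is unchanged. Hence $S^f$ is a local martingale with bounded volatility on $[t_0,\tau]$, which gives the first claim. The drift of $|X-Y|^4$ is at most $-4L|X-Y|^4+C|X-Y|^2\le C^2/L$. The second claim follows from Markov's inequality.
\end{proof}

\subsection{A cascade of perturbations}

\begin{Proposition}\label{low}
Let $k\ge1$ and $0<t_0<t_1\le T$, and let $U$ be an open ball with closure in $\Xc$. Let $\xi$ be bounded, with $\E[\xi|\Fc_t]=u(t,X_t)$ on $[t_0,t_1]$ for a smooth solution $u$ of $\Lc u=0$. Suppose that there are smooth functions $R_\alpha$ on $[t_0,t_1]\times\bar U$ such that
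\begin{equation}\label{R}
\sum_{\alpha\in I_{k+1}}R_\alpha\,\partial^\alpha F=0,\qquad\sum_{\alpha\in I_{k+1}}R_\alpha\,\partial^\alpha u=1 .
\end{equation}
Then $p_\lambda(\xi)\ge\E[\xi]+c\lambda^{\gamma_k}$ for small $\lambda$.
\end{Proposition}

\begin{proof}
Let $\eta,\ell>0$ be small, and set $\eps_j:=\eta\ell^{\gamma_j}$. Then
\begin{equation}\label{epsj}
\eps_1=\eta,\qquad\eps_j^2=\eta\,\ell\,\eps_{j-1}\quad(j\ge2).
\end{equation}
In this proof, $C$ and $O(\cdot)$ do not depend on $\eta$, $\ell$ or $L$.

\smallskip
\no1. {\sl The controls.} The auxiliary variable is $D=(D_\alpha)$, indexed by the $\alpha\in I_k$ with $|\alpha|\ge2$. It is absent if $k=1$. Let $D^{(j)}$ be the block of the $D_\alpha$ with $|\alpha|=j$, and put
\[
G_j:=1-|D^{(j)}|^2/\ell^2,\qquad\Pi_1:=1,\qquad\Pi_j:=G_2\cdots G_j .
\]
Below, $R_\alpha$ is evaluated at $(t,y)$, and $a,b,\sigma$ at $(t,x)$. For $\alpha\in I_{k+1}$, define
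\[
\mu_\alpha:=\begin{cases}\eps_{j-1}\Pi_{j-1}D_\alpha/\ell&\text{if }2\le|\alpha|=j\le k,\\ \eps_k\Pi_kR_\alpha&\text{if }|\alpha|=k+1.\end{cases}
\]
The drifts are
\[
\beta:=b+\eps_k\Pi_k\sum_{l>n_f}R_{\1_l}\1_l,\qquad\beta^D_\alpha:=-\mu_\alpha+\eps_k\Pi_kR_\alpha .
\]

Let $A$ be the symmetric matrix such that $\frac12A:\nabla^2=\sum_{|\alpha|=2}\mu_\alpha\partial^\alpha$. Its upper left $n_f\times n_f$ block vanishes. With ${\rm ch}(\cdot)$ the lower triangular Cholesky factor, set
\[
s:={\rm ch}(a+A)\,{\rm ch}(a)^{-1}\sigma .
\]
Then $ss'=a+A$. The first $n_f$ rows of the two Cholesky factors agree, so \eqref{free} holds.

For each $\alpha\in I_{k+1}$ with $|\alpha|\ge3$, choose $l(\alpha)$ such that $\alpha-\1_{l(\alpha)}\in I_k$. Define the rows of $s^D$ by requiring that $s^D_{\bar\alpha}\cdot s_l=\mu_\alpha$ if $(\bar\alpha,l)=(\alpha-\1_{l(\alpha)},l(\alpha))$, and that $s^D_{\bar\alpha}\cdot s_l=0$ for all other pairs.

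We apply Section \ref{steer} on the region
\[
\{t<t_1,\ y\in U,\ |x-y|<\ell,\ G_j>0\text{ for all }j\}.
\]
We let $\Omega_0$ be the event that $X_{t_0}$ lies in the ball concentric to $U$ with half its radius, so that $\P[\Omega_0]>0$. On this region $|A|\le C\eta$. For small $\eta$, the matrices $s$ and $s^{-1}$ are therefore well defined and bounded by $C$. Consequently,
\begin{equation}\label{vol}
\text{the volatility of $D^{(j)}$ is bounded by $C\eps_j\Pi_j$.}
\end{equation}

\no2. {\sl The drift of prices.} If $h$ is smooth and $\Lc h=0$, put
\[
h^D:=h(t,Y)+\sum_\alpha D_\alpha\,\partial^\alpha h(t,Y).
\]
On $[t_0,\tau]$, we have $|X-Y|\le\ell$ and $|D_\alpha|\le\ell$, so $h^D=h(t,X)+O(\ell)$. By It\^o's formula, the $\Q$-drift of $h^D$ is
\[
(\beta-b)\cdot\nabla h+\tfrac12A:\nabla^2h+\sum_\alpha\beta_\alpha^D\partial^\alpha h+\sum_{\bar\alpha,l}(s^D_{\bar\alpha}\cdot s_l)\,\partial^{\bar\alpha+\1_l}h+O(\ell).
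\]
The second and fourth terms add up to $\sum_{2\le|\alpha|\le k+1}\mu_\alpha\partial^\alpha h$. The drift thus equals
\[
\eps_k\Pi_k\sum_{\alpha\in I_{k+1}}R_\alpha\partial^\alpha h+O(\ell).
\]
By \eqref{R}, it is $O(\ell)$ for $h=F^i$, and $\eps_k\Pi_k+O(\ell)$ for $h=u$.

Let $M:=S^c$ on $[0,t_0]$. On $[t_0,\tau]$, let $M$ be $F^D$ minus the time integral of its drift. Then $M$ is a $\Q$-martingale and $|M-S^c|\le C\ell$. As $F$ is bounded away from $0$ on the region, $M\in B_\lambda(S^c)$ if $\ell$ is a small fixed multiple of $\lambda$. Lemmas \ref{weak} and \ref{track} give
\begin{equation}\label{gain}
p_\lambda(\xi)\ge\E^\Q[u(\tau,X_\tau)]\ge\E[\xi]+\eps_k\,\E^\Q\Big[\int_{t_0}^\tau\Pi_k\,dt\Big]-C\ell .
\end{equation}

\no3. {\sl The perturbation is active most of the time.} For $2\le j\le k$, by \eqref{vol},
\begin{align}\label{Dj}
d|D^{(j)}|^2={}&\big[-2\ell\eps_{j-1}(\Pi_{j-1}-\Pi_j)+O(\ell\eps_k\Pi_k+\eps_j^2\Pi_j^2)\big]dt\notag\\
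&+O(\ell\eps_j\Pi_j)\,dW^L .
\end{align}
The first term pushes $G_j$ upwards. The other terms contain the factor $G_j$. For fixed $\ell$, the process $\log G_j$ is therefore bounded below by an It\^o process with bounded coefficients. Hence no $G_j$ vanishes at $\tau$.

Taking expectations in \eqref{Dj} and using \eqref{epsj}, we get
\[
\E^\Q\Big[\int_{t_0}^\tau(\Pi_{j-1}-\Pi_j)dt\Big]\le C\Big(\eta+\frac{\eps_k}{\eps_{j-1}}\Big)\E^\Q[\tau-t_0].
\]
The ratio $\eps_k/\eps_{j-1}$ is a positive power of $\ell$. We fix $\eta$ small and sum over $j$. For small $\ell$, this yields
\[
\E^\Q\Big[\int_{t_0}^\tau\Pi_k\,dt\Big]\ge\tfrac12\E^\Q[\tau-t_0].
\]

\no4. {\sl Conclusion.} The coefficients of $Y$ are bounded by $C$. By Doob's inequality, there is $\delta\in(0,t_1-t_0)$, independent of $\ell$ and $L$, such that
\[
\Q[\Omega_0,\ Y_\tau\in\partial U,\ \tau\le t_0+\delta]\le\P[\Omega_0]/4 .
\]
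For $L$ large, Lemma \ref{track} and Step 3 then give $\Q[\tau\ge t_0+\delta]\ge\P[\Omega_0]/2$. So \eqref{gain} implies $p_\lambda(\xi)\ge\E[\xi]+c\ell^{\gamma_k}-C\ell$. Since $\gamma_k<1$, this proves the result.
\end{proof}

\section{A tractable upper bound}\label{upper}

In this section, we fix $[t_0,t_1]\subset[0,T]$ and a set $U$, in one of two situations.
\begin{itemize}
\item $U=\R^n$, and $(Hb)$, $(H_2)$ hold.
\item $U$ is an open ball with closure in $\Xc$, and the market is $2$-spanning on $[t_0,t_1]\times\bar U$. We then work on a slightly larger closed ball. There, the bounds in $(Hb)$ and $(H_2)$ hold by compactness, and every smooth function is tame.
\end{itemize}
Let $\tau$ be the minimum of $t_1$ and the first time after $t_0$ at which $X\notin U$. For $\kappa\in(1,2]$, define the tube
\[
\Tc_\kappa:=\{(t,x,m):\ t\in[t_0,t_1],\ x\in\bar U,\ m\in B_{\kappa\lambda}(F(t,x))\}.
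\]
For a matrix $z$ with $d$ rows, put $\|z\|:=|{\rm diag}[F(t,x)]^{-1}z|$.

Given a $d\times n$ matrix $\zeta$ and a smooth function $h(t,x,m)$, we set
\[
\Ac h:=\Lc h+\sum_{l,i}(\sigma_l\cdot\zeta_i)\,\partial_l\partial_{m^i}h+\tfrac12\zeta\zeta':\nabla_m^2h,\qquad h^\sharp:=\nabla h'\sigma+\nabla_mh'\zeta .
\]
These are the drift and the volatility of $h(t,X,M)$ when $dM=\zeta\,dW$. They obey It\^o's product and chain rules. All estimates below are uniform in $\zeta$ and in the point of the tube.

\subsection{The hedging strategy}

\begin{Lemma}\label{verif}
Let $\kappa\lambda<1$, and let $\Phi$ be smooth near $\Tc_\kappa$. Suppose that, on $\Tc_\kappa$, for some $\eps>0$ and all $\zeta$,
\[
\nabla_{x^c}\Phi=0,\qquad|F^i\partial_{m^i}\Phi|\le C_0,\qquad\Ac\Phi\le-\eps\|\zeta\|^2 .
\]
On $\{X_{t_0}\in U\}$, start at time $t_0$ with the capital $\Phi(t_0,X_{t_0},S^c_{t_0})+4dC_0\lambda$. Then there is a strategy, trading the costly assets finitely many times, such that
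\[
V_t\ge\min_{m\in B_{\kappa\lambda}(S^c_t)}\Phi(t,X_t,m)\quad\text{on }[t_0,\tau].
\]
\end{Lemma}

\begin{proof}
Replacing $\zeta$ by large multiples of $\zeta$ shows that $\nabla^2_m\Phi$ is negative definite. Hence
\[
\psi(t,x,\vp):=\max_{m\in B_{\kappa\lambda}(F(t,x))}\big[\Phi(t,x,m)-\vp\cdot m\big]
\]
has a unique maximizer $m^*(t,x,\vp)$, which is continuous. Where $m^*$ is interior to the box, it solves $\nabla_m\Phi=\vp$, and it is smooth by the implicit function theorem. At such points, $\nabla\psi=\nabla\Phi$ and $\Lc\psi=\Ac\Phi\le0$, where $\Ac$ is taken with $\zeta=(\nabla m^*)\sigma$.

\smallskip
\no1. At $t_0$, buy $\vp:=\nabla_m\Phi(t_0,X_{t_0},S^c_{t_0})$. The transaction cost is at most $dC_0\lambda$, so that
\begin{equation}\label{inv}
V^0_t\ge\psi(t,X_t,\vp_t)+3dC_0\lambda
\end{equation}
holds at $t_0$. Keep $\vp$ constant until the shadow price $M_t:=m^*(t,X_t,\vp)$ reaches the boundary of $B_{\kappa\lambda}(S^c_t)$. Meanwhile, hold $H^l_t:=\partial_l\Phi(t,X_t,M_t)/S^{f,l}_t$ in the free assets. Since $\nabla_{x^c}\Phi=0$, It\^o's formula gives
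\[
d\psi=\Lc\psi\,dt+H\cdot dS^f\le dV^0 .
\]
So \eqref{inv} is preserved.

\smallskip
\no2. When the boundary is reached, let $\hat m$ maximize $\Phi-\vp\cdot m$ over the smaller box $B_\lambda(S^c_t)$, and move to the position $\hat\vp:=\nabla_m\Phi(t,X_t,\hat m)$. The first order condition says that $\hat m$ maximizes $(\hat\vp-\vp)\cdot m$ over $B_\lambda(S^c_t)$. The amount paid for the trade, costs included, is therefore exactly $(\hat\vp-\vp)\cdot\hat m$. By concavity,
\[
\psi(t,X_t,\vp)-(\hat\vp-\vp)\cdot\hat m\ \ge\ \Phi(t,X_t,\hat m)-\hat\vp\cdot\hat m=\psi(t,X_t,\hat\vp).
\]
So \eqref{inv} still holds after the trade. The new shadow price $\hat m$ is interior to the larger box, and we repeat the procedure.

\smallskip
\no3. Suppose that trading times accumulate at some $t\le\tau$. Between two consecutive trades, $M$ moves from the smaller box to the boundary of the larger one, while $\nabla_m\Phi$ stays constant. Passing to the limit along a subsequence, we find two distinct points of $B_{\kappa\lambda}(S^c_t)$ at which $\Phi(t,X_t,\cdot)$ has the same gradient. This contradicts strict concavity. Hence there are finitely many trades.

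Finally, $\vp_t=\nabla_m\Phi(t,X_t,M_t)$ at all times, so $\sum_i|\vp^i_t|S^{c,i}_t\le dC_0$. By \eqref{inv},
\[
V_t\ge V^0_t+\vp_t\cdot M_t-3dC_0\lambda\ge\Phi(t,X_t,M_t).\qedhere
\]
\end{proof}

\begin{Remark}
If $n_f=0$, the proof uses only the continuity of $X$. The hedge then succeeds along every continuous path of the factor.
\end{Remark}

\subsection{Coordinates in the tube}\label{coord}

By \eqref{solve}, there is a matrix $N$ with $n_c$ tame columns such that $N'\nabla_{x^c}F$ is the identity. There is also a tame $\nu$ such that, for $\alpha\in I_2$, $\nu\cdot\partial^\alpha F=1$ if $\alpha=2\1_l$ for some $l>n_f$, and $\nu\cdot\partial^\alpha F=0$ otherwise.

For $(t,x,m)$ near $\Tc_2$, we define $y=y(t,x,m)$ and $\Delta$ by
\begin{equation}\label{defy}
y^f=x^f,\qquad\Delta:=m-F(t,y),\qquad N(t,y)'\Delta=0 .
\end{equation}
To see that this makes sense, consider the map $y^c\mapsto y^c+N(t,y)'(m-F(t,y))$. Its derivative is $O(\lambda+|y-x|)$, and it moves $x^c$ by $O(\lambda)$. For small $\lambda$, it is a contraction of a ball of fixed radius centered at $x^c$, and $y^c$ is its fixed point. The function $y$ is smooth and satisfies
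\[
|y-x|+\|\Delta\|\le C\lambda,\qquad\nabla_{x^c}y=0,\qquad|F^i\partial_{m^i}y|\le C .
\]

From now on, $u$, $F$, tame functions and their derivatives are evaluated at $(t,y)$. We write
\[
\beta:=\Ac y,\quad s:=y^\sharp,\quad z:=\Delta^\sharp,\quad q:=1+|s|^2,\quad\bar q:=q+\|z\|^2,
\]
\[
\Ec:=(\beta-b(t,y))\cdot\nabla+\tfrac12(ss'-a(t,y)):\nabla^2 .
\]
Since $\zeta=(\nabla F)s+z$, we have $\|\zeta\|^2\le C\bar q$.

\begin{Lemma}\label{calc}
Let $\theta$ be tame. On $\Tc_2$, for small $\lambda$:

\no{\rm(i)} $|\beta|\le C\bar q$, $\;(\theta\cdot\Delta)^\sharp=\theta'z+O(\lambda|s|)$, and
\[
\Ac(\theta\cdot\Delta)=-\theta\cdot\Ec F+\sum_l(\partial_l\theta'z)\cdot s_l+O(\lambda\bar q)=O(\bar q).
\]
{\rm(ii)} If $\theta$ hedges $u\in C_b^\infty$ to order $2$, then
\[
\Ac(u+\theta\cdot\Delta)=\Lc u+\sum_l(\partial_l\theta'z)\cdot s_l+O(\lambda\bar q).
\]
{\rm(iii)} $\Ac(\nu\cdot\Delta)\le-q/4+C(1+\|z\|^2)$.
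\end{Lemma}

\begin{proof}
For a function $h(t,y)$, the chain rule gives $\Ac h=\Lc h+\Ec h$. As $\Ac m=0$ and $\Lc F=0$, we get $\Ac\Delta=-\Ec F$. The product rule then gives the formula for $(\theta\cdot\Delta)^\sharp$, and
\[
\Ac(\theta\cdot\Delta)=-\theta\cdot\Ec F+\sum_l(\partial_l\theta'z)\cdot s_l+O\big(\lambda(q+|\beta|)\big).
\]
Since $y^f=x^f$, the relations \eqref{free} hold. Hence the coefficients in $\Ec$ of the derivatives in $x^f$ alone are $O(\lambda)$.

We apply the last display to the columns of $N$. Its left-hand side vanishes by \eqref{defy}, and we obtain
\[
|\beta^c|\le C(q+\|z\||s|+\lambda|\beta|).
\]
So $|\beta|\le C\bar q$, and (i) follows.

Under the assumption of (ii), the terms of $\Ec u-\theta\cdot\Ec F$ indexed by $I_2$ cancel, and the others are $O(\lambda)$. This proves (ii).

Finally, $\nu\cdot\Ec F=\frac12|s^c|^2+O(1)$, and $s^f$ is bounded. Thus (i) gives $\Ac(\nu\cdot\Delta)\le-q/2+C+C\|z\||s|+C\lambda\bar q$, which implies (iii).
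\end{proof}

\subsection{Construction of a supersolution}

\begin{Proposition}\label{up}
Let $k\ge2$. Let $u\in C_b^\infty$ satisfy $\Lc u=0$ on $[t_0,t_1]\times U$, and let a tame $\theta$ hedge $u$ to order $k$. Then, for small $\lambda$ and on $\{X_{t_0}\in U\}$, the capital $u(t_0,X_{t_0})+C\lambda^{\gamma_k}$ at time $t_0$ finances a strategy with $V_t\ge u(t,X_t)$ on $[t_0,\tau]$.
\end{Proposition}

\begin{proof}
1. Differentiating $\theta\cdot\partial^\alpha F=\partial^\alpha u$ shows that $\partial_l\theta\cdot\partial^\alpha F=0$ for $\alpha\in I_{k-1}$. By induction, for $1\le|\bar\alpha|=j\le k-2$, the tame function $\partial^{\bar\alpha}\theta$ hedges $0$ to order $k-j\ge2$. For these $j$, set
\[
Q_j:=\sum_{|\bar\alpha|=j}(\partial^{\bar\alpha}\theta\cdot\Delta)^2,\qquad Z_j:=\sum_{|\bar\alpha|=j}|\partial^{\bar\alpha}\theta'z|^2 .
\]
For the last level, set $Q_{k-1}:=\sum_i(\Delta^i/F^i)^2$ and $Z_{k-1}:=\|z\|^2$. Note that $\1_i/F^i$ is tame, and that $|\partial^{\bar\alpha}\theta'z|^2\le CZ_{k-1}$ for $|\bar\alpha|=k-1$.

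We have $\Lc u(t,y)=O(\lambda)$ and $\Ac(h^2)=|h^\sharp|^2+2h\Ac h$. Lemma \ref{calc} therefore yields a constant $C_1$ such that
\begin{align*}
\Ac(u+\theta\cdot\Delta)&\le C_1\sqrt{Z_1q}+C_1\lambda\bar q,\\
-\Ac Q_j&\le-\tfrac12Z_j+C_1\lambda\sqrt{Z_{j+1}q}+C_1\lambda^2\bar q,\qquad1\le j\le k-2,\\
-\Ac Q_{k-1}&\le-\tfrac12Z_{k-1}+C_1\lambda\bar q .
\end{align*}

\no2. Put $\rho:=\lambda^{2^{1-k}}$, $\eps:=\lambda/\rho=\lambda^{\gamma_k}$ and $\rho_j:=\rho^{2^j-1}$. Then
\[
\rho_0=1,\qquad\rho_{k-1}=\eps,\qquad\rho_j^2/\eps=\rho_{j+1}/\lambda .
\]
Let $K_0:=1$ and $K_{j+1}:=1+C_1^2K_j^2$, and define
\[
\Phi_0:=u+\theta\cdot\Delta-\sum_{j=1}^{k-1}K_j\frac{\rho_j}{\lambda}\,Q_j .
\]
For $0\le j\le k-2$, Young's inequality gives
\[
C_1K_j\rho_j\sqrt{Z_{j+1}q}\le\eps q+\frac{C_1^2K_j^2}{4}\,\frac{\rho_{j+1}}{\lambda}Z_{j+1}.
\]
The last term is absorbed by the term $-K_{j+1}\rho_{j+1}Z_{j+1}/(2\lambda)$ coming from the next level, with at least $\rho_{j+1}Z_{j+1}/(2\lambda)$ to spare. Summing the inequalities of Step 1, we obtain
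\[
\Ac\Phi_0\le-\frac{\eps}{2\lambda}\|z\|^2+C_2\,\eps\,\bar q .
\]

\no3. Define
\[
\Phi:=\Phi_0+4(C_2+1)\,\eps\,\nu\cdot\Delta+C_3\,\eps\,(t_1-t).
\]
By Lemma \ref{calc}(iii), if $C_3$ is large enough and $\lambda$ is small,
\[
\Ac\Phi\le-\eps q-\eps\Big(\frac1{2\lambda}-C\Big)\|z\|^2\le-\eps\bar q\le-c\,\eps\|\zeta\|^2 .
\]
We have $Q_j=O(\lambda^2)$ and $F^i\partial_{m^i}Q_j=O(\lambda)$. Hence $\Phi=u(t,x)+O(\eps)$ and $|F^i\partial_{m^i}\Phi|\le C$. Also $\nabla_{x^c}\Phi=0$, since $\Phi$ depends on $x$ only through $y$. Lemma \ref{verif}, applied with $\kappa=2$ to $\Phi+C\eps$, completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2} and of Corollary \ref{cor}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{th2}]
Part (ii) is Proposition \ref{up} with $U=\R^n$ and $[t_0,t_1]=[0,T]$. The strategy is admissible because $u$ is bounded.

For (i), shrink the open set so that $J_{k+1}$ has constant rank on it. Let $P$ be the orthogonal projection of $(\partial^\alpha u)_{\alpha\in I_{k+1}}$ onto the orthogonal complement of the range of $J_{k+1}$. It is smooth and does not vanish. Then $R:=P/|P|^2$ satisfies \eqref{R}, and Proposition \ref{low} applies.
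\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $J_k$ is invertible, a unique $\theta$ hedges $u$ to order $k$, and it is tame by \eqref{solve}. This gives the upper bound for $k\ge2$. For $k=1$, the upper bound holds because $g$ is bounded.

If $\theta$ fails to hedge $u$ to order $k+1$ at some point, it fails on an open set, and Theorem \ref{th2}(i) gives the lower bound. Otherwise $\partial_l\theta\cdot\partial^\alpha F=0$ for all $l$ and all $\alpha\in I_k$, so $\theta$ depends on $t$ only. Then $g-\theta(T)\cdot F(T,\cdot)$ does not depend on $x^c$, which was excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We begin with (ii). Shrink the open set so that $J_2$ has constant rank, and pick a point $(t_1,x_1)$ in it. Near this point there is a smooth non-zero family $(R_\alpha)_{\alpha\in I_2}$ with $\sum R_\alpha\partial^\alpha F=0$. Choose $g\in C_c^\infty(\Xc)$ such that $\sum R_\alpha(t_1,x_1)\partial^\alpha g(x_1)\ne0$. The price function $u$ of $g(X_{t_1})$ is smooth up to $t_1$, so $\sum R_\alpha\partial^\alpha u\ne0$ near $(t_1,x_1)$. After normalizing $R$, Proposition \ref{low} applies with $k=1$.

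We now prove (i). We may assume $|\xi|\le1$. By Lemma \ref{weak}, only the upper limit needs to be estimated.

\smallskip
\no1. {\sl One period.} Let $U$ be an open ball with closure in $\Xc$, let $K\subset U$ be compact, and let $h:U\to[-1,1]$ be upper semicontinuous. Consider the claim which pays $h(X_{t_1})$ if $X$ stays in $U$ on $[t_0,t_1]$, and pays $1$ at the exit time otherwise. Let $v(x)$ be its expectation given $X_{t_0}=x$.

Write $1-h$ as the increasing limit of non-negative functions $f_j\in C_c^\infty(U)$. Let $u_j\geq -1$ solve $\Lc u_j=0$ on $[t_0,t_1]\times U$, with $u_j=1-f_j$ at $t_1$ and $u_j=1$ on the lateral boundary. The data are compatible to all orders, so $u_j$ is smooth on the closed cylinder and extends smoothly beyond it. Moreover $u_j(t_0,\cdot)\downarrow v$. By interior gradient estimates, the convergence is locally uniform in $U$, and $v$ is continuous.

Given $\eta>0$, we apply Proposition \ref{up} with $k=2$ to $u_j$, for $j$ large. For small $\lambda$, the capital $v(X_{t_0})+\eta$ then super-replicates the claim on $\{X_{t_0}\in K\}$, with $V\ge-1$.

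\smallskip
\no2. {\sl A finite tree.} Partition $\R^n$ into half-open cubes of diameter $\delta$. For a cube $K$, let $U(K)$ be the concentric open ball of radius $2\delta$. Let $\Kc$ be the finite family of cubes for which the closure of $U(K)$ lies in $\Xc\cap\{|x|<1/\delta\}$. For small $\delta$, one of these cubes contains $X_0$.

Put $t_i:=iT/j$ for an integer $j\geq1$. We say that a path follows the word $(K_0,\dots,K_{j-1})\in\Kc^j$ if, for each $i$, it is in $K_i$ at $t_i$ and stays in $U(K_i)$ on $[t_i,t_{i+1}]$. A path follows at most one word. To each word we attach the supremum of $\xi$ over the paths that follow it, or $-1$ if there are none. Let $\bar\xi$ be this number on the paths which follow a word, and $1$ on the other paths. Then $\bar\xi\ge\xi$.

By backward induction, we attach a continuous function $v_w$ to each $w=(K_0,\dots,K_i)$. It is the function $v$ of Step 1 for the period $[t_i,t_{i+1}]$, the ball $U(K_i)$, and the following $h$.
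\begin{itemize}
\item If $i=j-1$, $h$ is the constant attached to $w$.
\item If $i<j-1$, $h$ is the upper semicontinuous envelope of the function equal to $v_{(w,K)}$ on each $K\in\Kc$, and to $1$ elsewhere.
\end{itemize}
Taking the envelope changes this function only on the faces of the cubes, which $X_{t_{i+1}}$ does not charge. By the Markov property, $v_{(K_0)}(X_0)=\E[\bar\xi(X)]$ for the cube $K_0$ containing $X_0$.

We now concatenate the strategies of Step 1, liquidating at the end of each period. We liquidate and stop as soon as the path ceases to follow a word. There are finitely many words, so $p_\lambda(\xi(X))\le\E[\bar\xi(X)]+j\eta$ for small $\lambda$. As $\eta$ is arbitrary,
\[
\limsup_{\lambda\to0}p_\lambda(\xi(X))\le\E[\bar\xi(X)].
\]

\no3. {\sl Passage to the limit.} Let $\xi^\delta$ be the supremum of $\xi$ over the open uniform ball of radius $4\delta$. On paths which follow a word, $\bar\xi\le\xi^\delta$. A continuous path contained in the union of $\Kc$ follows a word for all large $j$. Letting $j\to\infty$, we get
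\[
\limsup_{\lambda\to0}p_\lambda(\xi(X))\le\E[\xi^\delta(X)]+2\,\P\big[X\text{ leaves }\textstyle\bigcup\Kc\big].
\]
As $\delta\to0$, the last probability tends to $0$, and $\xi^\delta\downarrow\xi$ by upper semicontinuity.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{constant}

We use Section \ref{upper} with $U=\R$ and $[t_0,t_1]=[0,T]$. Differentiating the equations that define $\theta$ gives $\theta_x=r\nu$. The function $\pi$ is bounded. It is also bounded away from $0$, because $\nu\cdot F_{xx}=1$. We fix a small $\delta>0$, on which the constants may now depend, and put
\[
\omega(G):=\sqrt{2(1-G)},\qquad\text{so that }\ \omega'=-1/\omega .
\]

\no1. {\sl An expansion.} Let $h\in C_b^\infty$ be positive and bounded away from $0$, and set
\[
G:=\frac{\nu\cdot\Delta}{\lambda h},\qquad\varrho:=\sqrt\lambda\,G^\sharp,\qquad\hat q:=1+s^2+\varrho^2 .
\]
By Lemma \ref{calc}(i) and \eqref{defy}, $\nu'z=\sqrt\lambda\,h\varrho+O(\lambda|s|)$ and $N'z=O(\lambda|s|)$. The product of the matrix with rows $N',\nu'$ by the matrix with columns $F_x,F_{xx}$ is bounded and triangular, with unit diagonal. Hence $\|z\|\le C(\sqrt\lambda|\varrho|+\lambda|s|)$. Lemma \ref{calc}(i), applied to $\nu/h$, now gives
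\begin{equation}\label{driftG}
\lambda\Ac G=-\frac{s^2-a}{2h}+O(\sqrt\lambda\,\hat q).
\end{equation}

Let $v\in C_b^\infty$ satisfy $v(T,\cdot)=0$, and let $\theta_v$ hedge $v$ to order $2$. Let $\Psi(t,y,G)$ be in $C_b^\infty$ for $G$ in a compact subinterval of $(-1,1)$. Consider
\[
\Phi:=u+\theta\cdot\Delta+\sqrt\lambda\,(v+\theta_v\cdot\Delta)+\lambda^{3/2}\Psi(t,y,G).
\]
As long as $G$ lies in this interval, $\Phi=u(t,x)+\sqrt\lambda\,v(t,x)+O(\lambda)$ and $|F^i\partial_{m^i}\Phi|\le C$. Applying Lemma \ref{calc}(ii) to $u$ and $v$, and the chain rule and \eqref{driftG} to $\Psi$, we obtain
\begin{equation}\label{exp}
\frac{\Ac\Phi}{\sqrt\lambda}=\Lc v+rh\,s\varrho-\frac{s^2-a}{2h}\Psi_G+\frac12\Psi_{GG}\,\varrho^2+O(\sqrt\lambda\,\hat q).
\end{equation}

\no2. {\sl Upper bound.} Take
\[
h:=\delta+\sum_i\sqrt{(\nu^iF^i)^2+\delta^2},\qquad R:=\sqrt{r^2+\delta^2},
\]
\[
\Psi_G=Rh^{3/2}\omega(G),\qquad\Lc v=-aR\sqrt h-\delta .
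\]
Since $\nu\cdot F_x=0$ at $(t,y)$, we have $|\nu\cdot\Delta|\le\kappa\lambda\pi+C\lambda^2$ on $\Tc_\kappa$. As $h\ge\pi+\delta$, we can fix $\kappa>1$ so that, for small $\lambda$, $G$ stays in a fixed compact subinterval of $(-1,1)$. Up to its error term, the right-hand side of \eqref{exp} equals
\[
-\delta-aR\sqrt h\Big(1-\frac\omega2\Big)+\Big[rh\,s\varrho-\frac{R\sqrt h\,\omega}{2}s^2-\frac{Rh^{3/2}}{2\omega}\varrho^2\Big].
\]
Here $\omega\le2$. The bracket is a uniformly negative definite form in $(s,\varrho)$, because $\sup|r|/R<1$. Hence, for small $\lambda$,
\[
\Ac\Phi\le-c\sqrt\lambda\,\hat q\le-c'\sqrt\lambda\,\|\zeta\|^2
\]
for some $c'>0$. Lemma \ref{verif} gives $p_\lambda(g(X_T))\le u(0,X_0)+\sqrt\lambda\,v(0,X_0)+C\lambda$. By the Feynman--Kac formula, $v(0,X_0)$ tends to the coefficient in Theorem \ref{th3} as $\delta\to0$.

\medskip
\no3. {\sl Lower bound: the fictitious market.} Now take
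\[
e^i:=\frac{\nu^iF^i}{\sqrt{(\nu^iF^i)^2+\delta^2}}\,F^i,\qquad h:=\nu\cdot e,\qquad\mu:=\frac{r}{\sqrt{r^2+\delta^2}},\qquad R:=r\mu .
\]
Then $|e^i|\le F^i$, $\pi-2\delta\le h\le\pi$ and $|r|-\delta\le R\le|r|$. In Section \ref{coord}, we replace $N$ by $N-(N\cdot e/h)\nu$. This is still tame with $N\cdot F_x=1$, and now $N\cdot e=0$. Consequently $\Delta=\lambda Ge$.

Choose $\eta\in(0,\delta/4)$ such that $R\,\omega(G)\le\delta/2$ for $G\ge1-3\eta$. Choose smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ such that
\begin{align*}
&\chi_1=0\text{ for }G\le-1+2\eta, &&\chi_1=1\text{ for }G\ge-1+\delta,\\
&\chi_2=1\text{ for }G\le1-3\eta, &&\chi_2=0\text{ for }G\ge1-2\eta .
\end{align*}
Let $\Lambda$ be a constant with $\Lambda^2\ge2\sup a$ and $\delta\Lambda^2\ge4\sup aR$, and put
\[
s:=\Lambda\chi_1(G),\qquad\varrho:=s\,\mu\,\omega(G)\chi_2(G)/\sqrt h .
\]

We apply Section \ref{steer} with $t_0=0$, $\Omega_0$ the whole space, $D=G$, $s^D=\varrho/\sqrt\lambda$ and $\ell=\lambda^2$, on the region $\{t<T,\ |x-y|<\ell,\ |G|<1-\eta\}$. The drifts $\beta,\beta^D$ are determined by requiring that
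\[
M:=F(t,Y)+\lambda G\,e(t,Y)
\]
have no $\Q$-drift. This is a linear system for $(\beta,\beta^D)$, with columns $F_x+\lambda Ge_x$ and $\lambda e$. Since $N\cdot F_x=1$, $N\cdot e=\nu\cdot F_x=0$ and $\nu\cdot e=h$, it has a smooth bounded solution for each small $\lambda$.

The components of $M$ have bounded relative volatility, so $M$ is a $\Q$-martingale on $[0,\tau]$. For small $\lambda$, we have $M\in B_\lambda(S^c)$ and $Y=y(t,X,M)$. As $y$ is locally independent of $x$, the $\Q$-drifts of $G$ and $\Phi$ are $\Ac G$ and $\Ac\Phi$, with $\zeta$ the volatility of $M$.

When $|G|\ge1-2\eta$, the process $G$ has no diffusion part. Its drift then points strictly inwards by \eqref{driftG}, because $s=0$ at the lower end and $s^2\ge2a$ at the upper end. So $|G|$ never reaches $1-\eta$. By Lemma \ref{track}, $\Q[\tau<T]\to0$ as $L\to\infty$.

\medskip
\no4. {\sl Lower bound: conclusion.} Take
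\[
\Psi_G=h^{3/2}(R\omega-\delta),\qquad\Lc v=-\tfrac12a\sqrt h\,\big(R(2-\delta)-\delta\big).
\]
Up to $O(\sqrt\lambda)$, the right-hand side of \eqref{exp} equals
\[
\sqrt h\,\Big\{s^2\Big[\frac\delta2+R\omega\Big(\chi_2-\frac{\mu^2\chi_2^2}2-\frac12\Big)\Big]+\frac{aR}2(\omega-2+\delta)\Big\}.
\]
The square bracket is at least $\delta/2-R\omega(1-\chi_2)^2/2\ge\delta/4$. If $G\le-1+\delta$, then $\omega\ge2-\delta$. Otherwise $s=\Lambda$, and $\delta s^2/4\ge aR$. In both cases the expression is non-negative, so $\Ac\Phi\ge-C\lambda$.

The volatility of $\Phi(t,X,M)$ is bounded, and $v(T,\cdot)=0$. Lemma \ref{weak} therefore gives
\[
p_\lambda(g(X_T))\ge\E^\Q[u(\tau,X_\tau)]\ge u(0,X_0)+\sqrt\lambda\,v(0,X_0)-C\lambda-C\,\Q[\tau<T].
\]
We let $L\to\infty$, divide the premium by $\sqrt\lambda$, and let $\lambda\to0$. As in Step 2, $v(0,X_0)$ tends to the coefficient in Theorem \ref{th3} as $\delta\to0$. \hfill$\Box$

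\section*{References}
{\parindent0pt\parskip2mm

{\sc Armstrong, J. and Das, P.} (2026), ``An elementary approach to delta and gamma hedging, and the Black--Scholes PDE'', arXiv:2601.08730.

{\sc Armstrong, J. and Ionescu, A.} (2023), ``Gamma hedging and rough paths'', arXiv:2309.05054.

{\sc Armstrong, J. and Tatlow, G.} (2024), ``Deep gamma hedging'', arXiv:2409.13567.

{\sc Bank, P., Dolinsky, Y. and Perkki\"o, A.-P.} (2017), ``The scaling limit of superreplication prices with small transaction costs in the multivariate case'', {\sl Finance and Stochastics}, 21, 487--508.

{\sc Barles, G. and Soner, H.M.} (1998), ``Option pricing with transaction costs and a nonlinear Black--Scholes equation'', {\sl Finance and Stochastics}, 2, 369--397.

{\sc Bentahar, I. and Bouchard, B.} (2004), ``Explicit characterization of the super-replication strategy in financial markets with partial transaction costs'', arXiv:math/0412247.

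{\sc Blum, B.} (2009), ``The face-lifting theorem for proportional transaction costs in multiasset models'', {\sl Statistics and Decisions}, 27, 357--369.

{\sc Bouchard, B. and Touzi, N.} (2000), ``Explicit solution to the multivariate super-replication problem under transaction costs'', {\sl Annals of Applied Probability}, 10, 685--708.

{\sc Castagna, A. and Mercurio, F.} (2007), ``The vanna-volga method for implied volatilities'', {\sl Risk}, January, 106--111.

{\sc Cvitani\'c, J., Pham, H. and Touzi, N.} (1999), ``A closed-form solution to the problem of super-replication under transaction costs'', {\sl Finance and Stochastics}, 3, 35--54.

{\sc Davis, M. and Clark, J.M.C.} (1994), ``A note on super-replicating strategies'', {\sl Phil. Trans. Roy. Soc. London A}, 347, 485--494.

{\sc Dolinsky, Y. and Soner, H.M.} (2017), ``Convex duality with transaction costs'', {\sl Mathematics of Operations Research}, 42, 448--471.

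{\sc Friedman, A.} (1964), {\sl Partial Differential Equations of Parabolic Type}, Prentice-Hall.

{\sc Gromov, M.} (1986), {\sl Partial Differential Relations}, Springer.

{\sc Guasoni, P., R\'asonyi, M. and Schachermayer, W.} (2008), ``Consistent price systems and face-lifting pricing under transaction costs'', {\sl Annals of Applied Probability}, 18, 491--520.

{\sc Jouini, E. and Kallal, H.} (1995), ``Martingales and arbitrage in securities markets with transaction costs'', {\sl Journal of Economic Theory}, 66, 178--197.

{\sc Kusuoka, S.} (1995), ``Limit theorem on option replication cost with transaction costs'', {\sl Annals of Applied Probability}, 5, 198--221.

{\sc Leland, H.} (1985), ``Option pricing and replication with transactions costs'', {\sl Journal of Finance}, 40, 1283--1301.

{\sc Levental, S. and Skorohod, A.V.} (1997), ``On the possibility of hedging options in the presence of transaction costs'', {\sl Annals of Applied Probability}, 7, 410--443.

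{\sc Soner, H.M., Shreve, S. and Cvitani\'c, J.} (1995), ``There is no nontrivial hedging portfolio for option pricing with transaction costs'', {\sl Annals of Applied Probability}, 5, 327--355.

{\sc Soner, H.M. and Touzi, N.} (2013), ``Homogenization and asymptotics for small transaction costs'', {\sl SIAM Journal on Control and Optimization}, 51, 2893--2921.

{\sc Stroock, D.W. and Varadhan, S.R.S.} (1979), {\sl Multidimensional Diffusion Processes}, Springer.
}

\end{document}
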